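\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\Q{\mathcal{Q}}
\def\cover{\mathcal{N}}
\def\sL{\mathsf{L}}
\def\sH{\mathsf{H}}
\def\sP{\mathsf{P}}
\def\sLB{\mathsf{b}}
\def\sB{\mathsf{B}}
\def\sA{\mathsf{A}}
\DeclareMathOperator\Hex{Hex}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{The attainable dimensions of products of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine all the values that the lower, Hausdorff, packing, lower and upper box-counting, and Assouad dimensions can take simultaneously on the Cartesian products of finitely many compact subsets of $\R^d$, with repeated factors allowed. The answer is an explicit system of linear conditions, which reduces to finitely many inequalities when finitely many products are considered. For two sets $C$ and $D$ it shows that the eighteen dimensions of $C$, $D$ and $C\times D$ are subject only to the classical inequalities, while for three sets further inequalities appear. On the line, generalised Cantor sets realise all possible values of the lower, box-counting and Assouad dimensions. We also characterise the sequences $(\dim_{\rm H}X^m)_{m\ge1}$ and $(\dim_{\rm P}X^m)_{m\ge1}$.
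\end{abstract}

\section{Introduction}

In this paper we ask exactly how the dimensions of Cartesian products constrain one another. The classical product formulae are inequalities, and a number of constructions show that they can be strict. Robinson \& Sharples \cite{RS} realised all admissible values of the box-counting dimensions of two sets and their product. Olson, Robinson \& Sharples \cite{ORS} controlled the Assouad dimension at the same time: given $\alpha,\beta,\gamma\in(0,1)$ with $\beta+\gamma\ge1$, they found generalised Cantor sets with $\dim_{\rm B}C=\alpha\beta$, $\dim_{\rm B}D=\alpha\gamma$ and
\[
\dim_{\rm A}C=\dim_{\rm A}D=\dim_{\rm A}(C\times D)=\dim_{\rm B}(C\times D)=\alpha .
\]
Peng, Wang \& Wen \cite{PWW} then obtained every admissible value of the Assouad dimension of a product. Wei, Wen \& Wen \cite{WWW} proved the corresponding results for the Hausdorff and packing formulae, prescribing four numbers at a time, and Jiang, Liu \& Wen \cite{JLW} prescribed the defects in two of these formulae simultaneously. In other directions, Zindulka \cite{Zin} and Liu \cite{Liu} refined the product formulae using further notions of dimension, and Shen \cite{Shen} and Fraser \cite{FraserBL} proved inequalities of Loomis--Whitney type for the dimensions of projections.

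The constructions just mentioned prescribe a few dimensions of two sets and their product. Here we solve the problem for six dimensions at once, for any number of sets, and for all their products, in every ambient dimension. The necessary conditions come from comparing the information carried by random points at a common scale, a probabilistic counterpart of the method used by Lutz \cite{Lutz} to prove the classical formulae. The construction uses the familiar device of restricting digits on long blocks of scales, as in \cite{RS,ORS,WWW} and in the work of Schmeling \& Shmerkin \cite{SS} on the analogous problem for sumsets. To handle repeated factors we let the restrictions depend on the point, in such a way that distinct points eventually follow different rules.

\subsection{Counting covers}

Logarithms are to base $2$, Euclidean spaces carry the maximum norm, and $B_\delta(x)$ is a closed ball. A \emph{cube of level $t$} is a half-open dyadic cube of side $2^{-t}$. We write $Q_t(x)$ for the one containing $x$, and $\cover_t(F)$ for the number that meet $F$. For a non-empty compact set $F$ and integers $0\le s<t$ put
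\begin{align*}
a^-(F;s,t)&=\min_{x\in F}\log\cover_t\big(F\cap B_{2^{-s}}(x)\big),\\
a^+(F;s,t)&=\max_{x\in F}\log\cover_t\big(F\cap B_{2^{-s}}(x)\big).
\end{align*}
The three quantities $\log\cover_t$, $a^-$ and $a^+$ are exactly additive under Cartesian products.

\subsection{Six dimensions}

The usual definitions of the box-counting, lower and Assouad dimensions (see \cite{FraserBook}) are equivalent to
\begin{align*}
\dim_{\rm LB}F&=\liminf_{t\to\infty}\frac{\log\cover_t(F)}{t},&
\dim_{\rm B}F&=\limsup_{t\to\infty}\frac{\log\cover_t(F)}{t},\\
\dim_{\rm L}F&=\liminf_{t-s\to\infty}\frac{a^-(F;s,t)}{t-s},&
\dim_{\rm A}F&=\limsup_{t-s\to\infty}\frac{a^+(F;s,t)}{t-s}.
\end{align*}
The Hausdorff dimension $\dim_{\rm H}$ can be computed from covers by dyadic cubes, and the packing dimension $\dim_{\rm P}F$ is the infimum of $\sup_j\dim_{\rm B}F_j$ over countable covers of $F$ by bounded sets $F_j$. For compact sets
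\begin{equation}\label{order}
\dim_{\rm L}\le\dim_{\rm H}\le\dim_{\rm P}\le\dim_{\rm B}\le\dim_{\rm A},\qquad
\dim_{\rm H}\le\dim_{\rm LB}\le\dim_{\rm B}.
\end{equation}

We need two standard existence results. Let $F$ be non-empty and compact, and let $\varepsilon>0$. By Frostman's lemma $F$ carries a Borel probability measure $\mu$ such that, for some constant $C$,
\begin{equation}\label{frostman}
\mu(Q_t(x))\le C\,2^{-(\dim_{\rm H}F-\varepsilon)t}\qquad\text{for all $x$ and $t$.}
\end{equation}
It also carries a Borel probability measure $\mu$ such that
\begin{equation}\label{cutler}
\limsup_{t\to\infty}\frac{-\log\mu(Q_t(x))}{t}\ge\dim_{\rm P}F-\varepsilon\qquad\text{for $\mu$-almost every $x$}
\end{equation}
(see Cutler \cite{Cutler} or Chapter 10 of Falconer \cite{Falconer}). The versions for balls imply these statements, because $Q_t(x)\subset B_{2^{-t}}(x)$.

\subsection{Product sets}

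Let $(f,F)$ be one of the pairs $(\dim_{\rm L},\dim_{\rm A})$, $(\dim_{\rm H},\dim_{\rm P})$ or $(\dim_{\rm LB},\dim_{\rm B})$, and let the subscripts $1$, $2$ and $12$ denote values on $X_1$, $X_2$ and $X_1\times X_2$. The classical product formulae state that
\begin{multline}\label{chain}
f_1+f_2\le f_{12}\le\min\{f_1+F_2,F_1+f_2\}\\
\le\max\{f_1+F_2,F_1+f_2\}\le F_{12}\le F_1+F_2
\end{multline}
(see Fraser \cite{Fraser14}; Marstrand \cite{Marstrand} and Tricot \cite{Tricot}; and \cite{RS}, respectively).

For $k\in\N_0^n$ write $X^k=X_1^{k_1}\times\dots\times X_n^{k_n}$ and $|k|=\sum_ik_i$. Fix a set $\D\subset\N_0^n$ that contains the unit vectors $e_i$ and is closed downwards in the coordinatewise order. The choice $\D=\{0,1\}^n$ gives the products of distinct factors, and $\D=\N_0^n$ gives all products. By \emph{data} we mean six functions
\[
\sL,\ \sH,\ \sP,\ \sLB,\ \sB,\ \sA\colon\D\to[0,\infty)
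\]
that vanish at $0$. The data are \emph{attained} by non-empty compact sets $X_1,\dots,X_n$ if for each $k\in\D$ their values at $k$ are, in this order, the lower, Hausdorff, packing, lower box-counting, upper box-counting and Assouad dimensions of $X^k$.

To state the answer we use a countable set $I$ of labels, each having a \emph{colour} $c(\lambda)\in\{1,\dots,n\}$. The \emph{type} of a finite set $R\subset I$ is the vector that counts its labels of each colour. We take $I$ to be the disjoint union of
\begin{itemize}
\item countably infinitely many sets of type $k$, called \emph{teams}, for each $k\in\D\setminus\{0\}$;
\item countably infinitely many further labels of each colour, called \emph{reserves}.
\end{itemize}
A finite set $R\subset I$ is \emph{admissible} if its type $k$ lies in $\D$, and we then write $\sH(R)=\sH(k)$ and $\sP(R)=\sP(k)$. For $y\in\R^I$ we write $y(R)=\sum_{\lambda\in R}y_\lambda$.

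\begin{definition}
A \emph{state} is a triple $(z,w,y)\in\R^n\times\R^n\times\R^I$ such that
\begin{itemize}
\item[\rm(S1)] $0\le y_\lambda\le w_{c(\lambda)}$ for all $\lambda$, and $y_\lambda=z_{c(\lambda)}$ for every reserve $\lambda$;
\item[\rm(S2)] $\sL(k)\le k\cdot z$ and $\sLB(k)\le k\cdot w\le\sB(k)$ for all $k\in\D$;
\item[\rm(S3)] $y(R)\le\sP(R)$ for every admissible $R$, and $y(S)\ge\sH(S)$ for every team $S$.
\end{itemize}
\end{definition}

A state describes the sets at one scale. The number $w_i$ is the growth rate of the covering numbers of $X_i$, the number $z_i$ is a rate guaranteed near every point, and $y_\lambda$ is the rate along one part of $X_{c(\lambda)}$. The parts in a team together carry the Hausdorff dimension of a product.

\begin{definition}
The data are \emph{consistent} if the following conditions hold.
\begin{itemize}
\item[\rm(C1)] $\sB\le\sA$, and for each $k\in\D$ the set
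\[
K=\{v\in[0,\infty)^n:\ \sL(l)\le l\cdot v\le\sA(l)\text{ for all }l\in\D\}
\]
contains a vector with $k\cdot v=\sL(k)$ and a vector with $k\cdot v=\sA(k)$.
\item[\rm(C2)] For each $k\in\D$ there is a state with $k\cdot w=\sLB(k)$ and a state with $k\cdot w=\sB(k)$.
\item[\rm(C3)] For each team $S$ there is a state with $y(S)=\sP(S)$.
\item[\rm(C4)] For each admissible $R$ there is a state with $y(R)\le\sH(R)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Data are attained by non-empty compact subsets of $\R^d$ if and only if they are consistent and $\sA(e_i)\le d$ for all $i$. When these conditions hold with $d=1$, there are also generalised Cantor sets that attain the four functions $\sL,\sLB,\sB,\sA$.
\end{theorem}

We prove necessity in Section \ref{sec:nec} and sufficiency in Sections \ref{sec:cantor} and \ref{sec:constr}. In Section \ref{sec:formulae} we show that for two sets and their product consistency amounts to \eqref{order} and \eqref{chain}, that this fails for three sets, and that finitely many inequalities suffice whenever $\D$ is finite. The appendix treats the Hausdorff and packing dimensions individually.

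\section{Products of arbitrary compact sets}\label{sec:nec}

In this section $X_1,\dots,X_n\subset\R^d$ are non-empty compact sets, and the data are those that they attain. We first turn the lower dimension into a statement about measures.

\begin{lemma}\label{floor}
There are probability measures $\nu_i$ on $X_i$ and vectors $z(t)\in[0,\infty)^n$ such that $\nu_i(Q)\le2^{-tz_i(t)}$ for every cube $Q$ of level $t$, and
\[
\liminf_{t\to\infty}k\cdot z(t)\ge\sL(k)\qquad\text{for all }k\in\D.
\]
\end{lemma}

\begin{proof}
Let $m_i(j)=\lceil7^{-d}2^{a^-(X_i;j^2,(j+1)^2)}\rceil$ for $j\ge0$. Sort the cubes of level $(j+1)^2$ by their indices modulo $7$. This shows that for every $x\in X_i$ the set $X_i\cap B_{2^{-j^2}}(x)$ contains $m_i(j)$ points at mutual distance greater than $6\cdot2^{-(j+1)^2}$. Starting from any point of $X_i$ as generation $0$, build a tree in which these are the children of a point $x$ of generation $j$. Let $\nu_i$ be the law of the limit of a branch obtained by choosing children uniformly at random.

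The descendants of a point of generation $j$ lie within $2\cdot2^{-j^2}$ of it. Two branches that have separated by generation $j$ therefore have limits more than $2\cdot 2^{-j^2}$ apart. So for $j^2\le t<(j+1)^2$ the required bound on $\nu_i$ holds with $z_i(t)=t^{-1}\sum_{l<j}\log m_i(l)$. By the additivity of $a^-$,
\[
\sum_ik_i\log m_i(l)\ge a^-(X^k;l^2,(l+1)^2)-d|k|\log7\ge(\sL(k)-o(1))(2l+1)
\]
as $l\to\infty$. Summing over $l<j$ and using $j^2/t\to1$ completes the proof.
\end{proof}

Now suppose that $(x_\lambda)_{\lambda\in I}$ are random points, with $x_\lambda\in X_{c(\lambda)}$ and with any joint law. Enumerate $I$ as a sequence. Let $p_\lambda(t)$ be the conditional probability that $Q_t(x_\lambda)$ takes its actual value, given the cubes $Q_t(x_{\lambda'})$ for all earlier labels $\lambda'$. Put
\[
\eta_\lambda(t)=-t^{-1}\log p_\lambda(t)\ge0,\qquad\eta_R(t)=\sum_{\lambda\in R}\eta_\lambda(t),\qquad x_R=(x_\lambda)_{\lambda\in R}.
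\]
The next lemma is a variant of Barron's lemma on code lengths \cite{Barron}. The set $R$ need not be an initial segment of $I$.

\begin{lemma}\label{coding}
Let $R\subset I$ be finite, and for each $t$ let $\Q_t$ be a finite non-random family of cubes of level $t$ in $(\R^d)^R$. Almost surely, for all large $t$,
\[
Q_t(x_R)\in\Q_t\quad\Longrightarrow\quad t\,\eta_R(t)\le\log\#\Q_t+2\log t.
\]
\end{lemma}

\begin{proof}
Fix $t$ and a cube $\prod_{\lambda\in R}Q^\lambda$ of level $t$, and let $\zeta_\lambda=\mathbf 1\{x_\lambda\in Q^\lambda\}/p_\lambda(t)$. Given the cubes of the labels before $\lambda$, the variable $\zeta_\lambda$ has expectation at most $1$, and each earlier $\zeta_{\lambda'}$ is determined. Integrating out the labels of $R$ in reverse order gives $\mathbb E\prod_{\lambda\in R}\zeta_\lambda\le1$. Summing over $\Q_t$, we obtain
\[
\mathbb E\big[\mathbf 1\{Q_t(x_R)\in\Q_t\}\,2^{t\eta_R(t)}\big]\le\#\Q_t.
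\]
By Markov's inequality the implication fails with probability at most $t^{-2}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{corollary}\label{rates}
Let $w_i(t)=t^{-1}\log\cover_t(X_i)$. Almost surely, for every $\lambda\in I$ and every admissible $R$,
\[
\eta_\lambda(t)\le w_{c(\lambda)}(t)+o(1),\qquad
\limsup_{t\to\infty}\eta_R(t)\le\sP(R),\qquad
\liminf_{t\to\infty}\eta_R(t)\le\sH(R).
\]
\end{corollary}

\begin{proof}
There are only countably many $\lambda$ and $R$, so we may treat them one at a time. For the first bound apply Lemma \ref{coding} to the cubes that meet $X_{c(\lambda)}$.

Write $X^R=\prod_{\lambda\in R}X_{c(\lambda)}$. Given a rational $\sigma>\sP(R)$, cover $X^R$ by countably many sets of upper box-counting dimension less than $\sigma$, and apply the lemma to the cubes that meet each of them. This gives $\limsup\eta_R(t)\le\sigma$.

Given a rational $\sigma>\sH(R)$, choose for each $m\ge1$ a cover of $X^R$ by dyadic cubes of level at least $m$ with $\sum(\text{side})^\sigma\le2^{-m}$. Let $\Q_t$ consist of the cubes of level $t$ used in any of these covers. Then $\#\Q_t\le2^{\sigma t}$, and $Q_t(x_R)\in\Q_t$ for infinitely many $t$. Hence $\liminf\eta_R(t)\le\sigma$.
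\end{proof}

\begin{theorem}\label{necessity}
The data attained by $X_1,\dots,X_n$ are consistent, and $\sA(e_i)\le d$.
\end{theorem}

\begin{proof}
The bounds $\sA(e_i)\le d$ and $\sB\le\sA$ are standard. Consider the vectors $v^\pm(s,t)$ with coordinates $a^\pm(X_i;s,t)/(t-s)$. They are bounded, and by additivity any limit point $(v^-,v^+)$ of this pair as $t-s\to\infty$ satisfies
\[
\sL(l)\le l\cdot v^-\le l\cdot v^+\le\sA(l)\qquad\text{for all }l\in\D.
\]
Thus $v^\pm\in K$. For a given $k$, suitable sequences $(s,t)$ give $k\cdot v^-=\sL(k)$ or $k\cdot v^+=\sA(k)$. This proves (C1).

Fix $\varepsilon>0$. For each team $S$ let $x_S$ have a law $\mu_S$ on $X^S$ that satisfies \eqref{frostman}. For each reserve $\lambda$ let $x_\lambda$ have the law $\nu_{c(\lambda)}$ from Lemma \ref{floor}. Make all these choices independent. By independence and the chain rule, almost surely
\begin{equation}\label{chainrule}
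\eta_S(t)=-t^{-1}\log\mu_S(Q_t(x_S))\ge\sH(S)-\varepsilon-o(1)
\end{equation}
for each team $S$, and $\eta_\lambda(t)\ge z_{c(\lambda)}(t)$ for each reserve $\lambda$. Fix an outcome for which these bounds and those of Corollary \ref{rates} hold.

Each coordinate of $(z(t),w(t),\eta(t))$ is bounded in $t$. So every sequence of levels tending to infinity has a subsequence on which this triple converges coordinatewise, say to $(z,w,\eta)$. Put $y_\lambda=\eta_\lambda$ for members of teams, and $y_\lambda=z_{c(\lambda)}\le\eta_\lambda$ for reserves. Since $k\cdot w(t)=t^{-1}\log\cover_t(X^k)$, the triple $(z,w,y)$ satisfies (S1)--(S3), except that the bound for teams is $y(S)\ge\sH(S)-\varepsilon$. By choosing the sequence of levels we can obtain any one of
\[
k\cdot w=\sLB(k),\qquad k\cdot w=\sB(k),\qquad y(R)\le\sH(R).
\]

For (C3), repeat the argument with the measure of the given team $S$ replaced by one that satisfies \eqref{cutler}. The equality in \eqref{chainrule} still holds, so along a suitable sequence of levels we obtain $y(S)\ge\sP(S)-\varepsilon\ge\sH(S)-\varepsilon$.

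All coordinates of these triples lie in $[0,d]$. Taking coordinatewise limit points as $\varepsilon\to0$ gives the states required in (C2)--(C4).
\end{proof}

\section{Generalised Cantor sets}\label{sec:cantor}

A \emph{position} is a pair $(t,j)\in\N\times\{1,\dots,d\}$, and $t$ is its \emph{level}. For a set $F$ of positions, $F(s,t]$ denotes the number of its elements with level in $(s,t]$. Let $\Sigma$ be the compact space of $\{0,1\}$-valued functions on the positions, and define $\pi\colon\Sigma\to[0,1]^d$ by $\pi(x)_j=\sum_tx_{(t,j)}2^{-t}$. We also write $\pi$ for the induced map on $\Sigma^m$.

The restriction $x|t$ of $x$ to the levels up to $t$ is a \emph{word of length $t$}. The sequences that begin with a given word are mapped by $\pi$ onto a closed dyadic cube. Consequently, if $n_t(G)$ is the number of words of length $t$ that begin elements of $G\subset\Sigma^m$, then
\begin{equation}\label{words}
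2^{-dm}n_t(G)\le\cover_t(\pi G)\le2^{dm}n_t(G).
\end{equation}

\begin{lemma}\label{sandwich}
Let $Z\subset W$ be sets of positions, and let $G\subset\Sigma$ be a non-empty compact set whose elements vanish off $W$. Suppose that, for all $x\in G$ and $s\ge0$, the set $G$ contains every sequence that begins with $x|s$ and vanishes off $Z$ beyond level $s$. Then
\[
Z(s,t]-d\le a^-(\pi G;s,t)\le a^+(\pi G;s,t)\le W(s,t]+3d.
\]
\end{lemma}

\begin{proof}
For $x\in G$ the ball $B_{2^{-s}}(\pi x)$ contains the closed cube of the word $x|s$. This word has at least $2^{Z(s,t]}$ extensions of length $t$ in $G$. The ball meets the closed cubes of at most $4^d$ words of length $s$, each of which has at most $2^{W(s,t]}$ such extensions. Now use \eqref{words}.
\end{proof}

As in \cite{ORS}, a \emph{generalised Cantor set} is specified by lengths $1=\ell_0>\ell_1>\cdots>0$ with $\ell_{m+1}<\ell_m/2$. One starts from $[0,1]$ and, to pass from generation $m$ to generation $m+1$, retains the two end subintervals of length $\ell_{m+1}$ in each interval. These sets can imitate any digit restriction on the line.

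\begin{lemma}\label{cantor}
For every $W\subset\N$ there is a generalised Cantor set $C$ such that $a^\pm(C;s,t)=W(s,t]+O(\sqrt{t-s})$, uniformly in $s$ and $t$. In particular $\log\cover_t(C)=W(0,t]+o(t)$.
\end{lemma}

\begin{proof}
Adding the squares to $W$ changes $W(s,t]$ by at most $\sqrt{t-s}+1$, so we may assume that $W=\{p_1<p_2<\cdots\}$ is infinite. Put $p_0=0$ and $\ell_m=2^{-p_m}(m+2)/(2m+2)$. Then $\ell_{m+1}<\ell_m/2$ and $2^{-p_m-1}<\ell_m\le2^{-p_m}$.

Let $m=W(0,s]$ and $m'=W(0,t]$, so that $\ell_{m+1}\le2^{-s-1}<\ell_m$ and $\ell_{m'+1}\le2^{-t-1}<\ell_{m'}$. A ball of radius $2^{-s}$ centred in $C$ meets at most six intervals of generation $m$. Its intersection with $C$ is therefore covered by $6\cdot2^{m'+1-m}$ intervals of length at most $2^{-t-1}$. The ball also contains an interval of generation $m+1$. If $m'>m$, this interval contains $2^{m'-m-1}$ left endpoints of generation $m'$, and these are more than $2^{-t-1}$ apart. Hence $a^\pm(C;s,t)=m'-m+O(1)$. The last assertion is the case $s=0$.
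\end{proof}

We will choose sets of positions in the following way. For $\theta\in[0,1]$, the \emph{$\theta$-selection} of a finite ordered set keeps its $j$th element if and only if $\lfloor\theta j\rfloor>\lfloor\theta(j-1)\rfloor$. Of any $m$ consecutive elements it keeps $\theta m$, up to an error of at most $1$.

\section{Attaining consistent data}\label{sec:constr}

Fix consistent data with $\sA(e_i)\le d$. For $k\in\D\setminus\{0\}$ we write $m=|k|$, and we list the colours of the factors of $X^k$ as $c_1\le\dots\le c_m$.

We begin by assigning labels to words. Let $r\ge1$. For each $k\in\D$ with $1\le|k|\le r$, and each $m$-tuple $u=(u_1,\dots,u_m)$ of words of length $r$, choose a team $S(r,k,u)$ of type $k$, using each team at most once. List its members so that the $j$th has colour $c_j$, and assign the $j$th member to the word $u_j$.

For a single word $u$, let $\Lambda_r(i,u)$ be the set of labels of colour $i$ assigned to it. For fixed $r$ these sets are non-empty, since $e_i\in\D$, and they are pairwise disjoint. Let $\Lambda_r$ be their union together with $r$ reserves of each colour. Then
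\begin{equation}\label{fewlabels}
\log\#\Lambda_r=O(r^2).
\end{equation}

Next we divide the levels beyond $t_1=2$ into consecutive \emph{rounds} $(t_r,t_{r+1}]$, and each round into consecutive \emph{blocks}. Every block carries a triple $(z,w,y)$. Round $r$ consists of the following blocks, in any order.
\begin{itemize}
\item A \emph{long} block, of the form $(s,s^2]$, for each of these finitely many states: the two states in (C2) for each $k\in\D$ with $|k|\le r$, a state as in (C3) for each team contained in $\Lambda_r$, and a state as in (C4) for each admissible $R\subset\Lambda_r$.
\item A \emph{short} block of $r$ levels for each of the two vectors $v$ in (C1), for each $k\in\D$ with $|k|\le r$. It carries $z=w=v$ and $y_\lambda=v_{c(\lambda)}$.
\end{itemize}
Since $t_{r+1}\ge t_r^2$, we have $t_r\ge2^r$. The short blocks of the first $r$ rounds contain at most $2r^2(r+1)^n=o(t_r)$ levels, so only $o(t)$ of the first $t$ levels lie in short blocks. Also, the lengths of the blocks tend to infinity, so an interval $(s,t]$ meets $o(t-s)$ blocks, uniformly in $s$.

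In every block $0\le y_\lambda\le w_{c(\lambda)}\le\sA(e_{c(\lambda)})\le d$. Order the positions lexicographically, and define sets of positions $W_i$ and $F_\lambda$ block by block, with no positions on levels $1$ and $2$:
\begin{itemize}
\item $W_i$ is the $(w_i/d)$-selection of the positions in the block;
\item $F_\lambda$ is the $(y_\lambda/w_{c(\lambda)})$-selection of the part of $W_{c(\lambda)}$ in the block, where $0/0=0$.
\end{itemize}
All reserves of colour $i$ have the same set $F_\lambda$, which we call $Z_i$. If $(s,t]$ lies within one block then
\begin{equation}\label{selection}
\big|W_i(s,t]-w_i(t-s)\big|\le1,\qquad\big|F_\lambda(s,t]-y_\lambda(t-s)\big|\le2.
\end{equation}
We abbreviate $\sum_ik_iW_i(s,t]$ to $k\cdot W(s,t]$, and similarly for $Z$.

\begin{lemma}\label{counts}
Let $k\in\D$. For both $U=Z$ and $U=W$,
\[
\liminf_{t-s\to\infty}\frac{k\cdot U(s,t]}{t-s}=\sL(k),\qquad
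\limsup_{t-s\to\infty}\frac{k\cdot U(s,t]}{t-s}=\sA(k).
\]
Moreover, $k\cdot W(0,t]/t$ has lower limit $\sLB(k)$ and upper limit $\sB(k)$.
\end{lemma}

\begin{proof}
The errors in \eqref{selection} add up to $o(t-s)$ over an arbitrary interval $(s,t]$. Every block satisfies $\sL(k)\le k\cdot z\le k\cdot w\le\sA(k)$, and each extreme value is taken by both $k\cdot z$ and $k\cdot w$ on arbitrarily long short blocks. This proves the first assertion.

Every long block satisfies $\sLB(k)\le k\cdot w\le\sB(k)$, and the short blocks contribute $o(t)$ to $k\cdot W(0,t]$. At the end $t=s^2$ of a long block we have $k\cdot W(0,t]=(k\cdot w)t+O(s)$, so the blocks that come from (C2) attain both bounds in the limit.
\end{proof}

We now define the sets, each from three ingredients.
\begin{itemize}
\item $Y_i$ consists of the $x\in\Sigma$ that vanish on levels $1$ and $2$ and have the following property: for every $r$ there is a label $\lambda\in\Lambda_r(i,x|r)$ such that $x$ vanishes off $F_\lambda$ in round $r$.
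\item $V_i$ consists of the $x\in\Sigma$ that vanish off $W_i$ and that, for some $s$, vanish outside the levels $(s,s^2]$.
\item For a word $u$, the set $T_i(u)$ consists of the sequences that begin with $u$ and afterwards vanish off $Z_i$.
\end{itemize}
The countable set $V_i$ raises the box-counting dimensions without affecting the Hausdorff and packing dimensions; compare Mitchell \& Olsen \cite{MO}. The sets $T_i(u)$ supply the lower dimension. Put
\[
G_i=Y_i\cup\bigcup_{x\in Y_i\cup V_i}\ \bigcup_{t\ge0}T_i(x|t),\qquad X_i=\pi(G_i).
\]

The sets $Y_i$, $V_i$ and $T_i(u)$ are closed, and $V_i\subset G_i$ because the elements of $V_i$ are eventually zero. A convergent sequence of points taken from sets $T_i(x|t)$ either has a subsequence in one such set, or has $t\to\infty$, in which case its limit lies in $Y_i\cup V_i$. Hence $G_i$ and $X_i$ are compact.

\begin{lemma}\label{covering}
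The sets $X_i$ attain $\sL$, $\sLB$, $\sB$ and $\sA$.
\end{lemma}

\begin{proof}
The set $G_i$ satisfies the hypotheses of Lemma \ref{sandwich} with $Z_i\subset W_i$. By additivity and Lemma \ref{counts}, $\dim_{\rm L}X^k=\sL(k)$ and $\dim_{\rm A}X^k=\sA(k)$. Since $V_i\subset G_i$, we also have
\[
W_i(\lceil\sqrt t\,\rceil,t]\le\log n_t(G_i)\le W_i(0,t].
\]
So $\log\cover_t(X^k)=k\cdot W(0,t]+o(t)$, and Lemma \ref{counts} gives the box-counting dimensions.
\end{proof}

\begin{lemma}\label{upper}
For $k\in\D\setminus\{0\}$ we have $\dim_{\rm P}X^k\le\sP(k)$ and $\dim_{\rm H}X^k\le\sH(k)$.
\end{lemma}

\begin{proof}
A \emph{piece} of $G_{c_1}\times\dots\times G_{c_m}$ is specified by an integer $r_0\ge m$ and, for each index $j$, by one condition of the following kinds:
\begin{itemize}
\item[(i)] $x_j\in Y_{c_j}$ and $x_j|r_0$ is a given word, where these words are distinct for distinct indices of kind (i) that have the same colour;
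\item[(ii)] $x_j\in T_{c_j}(u)$ for a given word $u$ of length at most $r_0$;
\item[(iii)] $x_j=x_{j'}$ for a given index $j'$ of kind (i).
\end{itemize}
There are countably many pieces and they cover the product. It therefore suffices to bound the dimensions of $\pi\Gamma$ for one piece $\Gamma$.

For $x\in\Gamma$ and $r\ge r_0$ choose labels $\lambda_1,\dots,\lambda_m\in\Lambda_r$ as follows. For an index of kind (i), take $\lambda_j\in\Lambda_r(c_j,x_j|r)$ as in the definition of $Y_{c_j}$. For the other indices take distinct reserves, with $\lambda_j$ of colour $c_j$. We call this tuple the \emph{itinerary} of $x$ in round $r$. Because the sets $\Lambda_r(i,u)$ are disjoint, the $m$ labels are distinct, so they form an admissible set $R$ of type $k$.

In round $r$, a coordinate of kind (i) or (ii) vanishes off $F_{\lambda_j}$, and the remaining coordinates are determined by those of kind (i). By \eqref{selection}, once the itinerary is given, the digits of $x$ on $\ell$ consecutive levels of one block can be chosen in at most
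\begin{equation}\label{choices}
2^{y(R)\ell+2m}
\end{equation}
ways.

Let $t$ lie in round $r$. By \eqref{fewlabels} there are $2^{O(r^3)}=2^{o(t)}$ possible lists of itineraries for the rounds $r_0,\dots,r$. In every long block $y(R)\le\sP(k)$, by (S3). The short blocks and the rounds before $r_0$ contain $o(t)$ of the first $t$ levels. Hence \eqref{choices} gives $n_t(\Gamma)\le2^{\sP(k)t+o(t)}$, and so $\dim_{\rm B}\pi\Gamma\le\sP(k)$. This proves the first bound.

For the second, fix $\sigma>\sH(k)$ and $r\ge r_0$. For each itinerary, round $r$ contains a long block $(s,s^2]$ in which $y(R)\le\sH(k)$. The points of $\Gamma$ with that itinerary in round $r$ have at most $2^{dms+\sH(k)s^2+2m}$ words of length $s^2$. Thus $\pi\Gamma$ is covered by closed cubes of side at most $2^{-t_r}$ with
\[
\sum(\text{side})^\sigma\le(\#\Lambda_r)^m\sup_{s\ge t_r}2^{dms+2m-(\sigma-\sH(k))s^2}.
\]
The right-hand side tends to zero as $r\to\infty$, so $\dim_{\rm H}\pi\Gamma\le\sigma$.
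\end{proof}

\begin{lemma}\label{lower}
For $k\in\D\setminus\{0\}$ we have $\dim_{\rm H}X^k\ge\sH(k)$ and $\dim_{\rm P}X^k\ge\sP(k)$.
\end{lemma}

\begin{proof}
We define a random point $x=(x_1,\dots,x_m)$. All its digits up to level $t_m$ are zero. Suppose that $r\ge m$ and that the digits up to level $t_r\ge r$ have been chosen. Let $u=(x_1|r,\dots,x_m|r)$, and let $\lambda_1,\dots,\lambda_m$ be the members of $S(r,k,u)$. In round $r$ let the digits of $x_j$ in $F_{\lambda_j}$ be independent fair bits, and let its other digits be zero. Since $\lambda_j\in\Lambda_r(c_j,x_j|r)$, the law $\mu$ of $x$ is supported in $Y_{c_1}\times\dots\times Y_{c_m}$.

For $x$ in the support of $\mu$, the cylinder $[x|t]$ has measure $2^{-\varphi(x,t)}$, where $\varphi(x,t)$ is the number of fair bits used up to level $t$. In each long block the team in use satisfies $y(S)\ge\sH(k)$. So \eqref{selection} gives
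\[
\varphi(x,t)\ge\sH(k)t-o(t)\qquad\text{uniformly in }x.
\]
A ball of radius $2^{-t}$ meets the images of at most $4^{dm}$ cylinders of length $t$. The mass distribution principle, applied to the image of $\mu$, now gives $\dim_{\rm H}X^k\ge\sH(k)$.

Let $E\subset X^k$ satisfy $\dim_{\rm B}E<\sigma<\sigma'<\sP(k)$, and put $\Gamma=\pi^{-1}E\cap\operatorname{supp}\mu$. By \eqref{words}, $n_t(\Gamma)\le2^{\sigma t}$ for large $t$. For each $x\in\Gamma$, round $r\ge m$ contains a long block $(s,s^2]$ in which the team used by $x$ satisfies $y(S)=\sP(k)$. Then
\[
\varphi(x,s^2)\ge\sP(k)(s^2-s)-2m\ge\sigma's^2
\]
once $r$ exceeds a bound independent of $x$. Therefore $\Gamma$ has outer measure at most $\sum_{t>t_r}2^{(\sigma-\sigma')t}$ for all large $r$, and so it is $\mu$-null. It follows that $X^k$ is not a countable union of sets of upper box-counting dimension less than $\sP(k)$. Hence $\dim_{\rm P}X^k\ge\sP(k)$.
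\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Theorem \ref{necessity}, and sufficiency follows from Lemmas \ref{covering}, \ref{upper} and \ref{lower}. If $d=1$, apply Lemma \ref{cantor} to each $W_i$. By additivity and Lemma \ref{counts}, the resulting generalised Cantor sets attain $\sL,\sLB,\sB,\sA$.
\end{proof}

\section{Completeness of the product formulae}\label{sec:formulae}

We first solve the consistency conditions for two sets.

\begin{theorem}\label{two}
Eighteen non-negative numbers are the six dimensions of $X_1$, $X_2$ and $X_1\times X_2$, for some non-empty compact sets $X_1,X_2\subset\R^d$, if and only if they satisfy \eqref{order} for each of the three sets, they satisfy \eqref{chain} for each of the three pairs of dimensions, and the Assouad dimensions prescribed for $X_1$ and $X_2$ are at most $d$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. Take $\D=\{0,1\}^2$, and for each of the three pairs $(f,F)$ let
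\[
\Hex(f,F)=\{v\in\R^2:\ f_1\le v_1\le F_1,\ \ f_2\le v_2\le F_2,\ \ f_{12}\le v_1+v_2\le F_{12}\}.
\]
By \eqref{order} and \eqref{chain} this set contains the points
\[
(f_1,f_{12}-f_1),\quad(f_{12}-f_2,f_2),\quad(F_1,F_{12}-F_1),\quad(F_{12}-F_2,F_2),
\]
so each of its six defining bounds is attained. Since $K=\Hex(\sL,\sA)$, condition (C1) holds.

Suppose that a point satisfies the three upper bounds of $\Hex(f,F)$. As $F_{12}\le F_1+F_2$, we can increase its coordinates, keeping $v_i\le F_i$, until $v_1+v_2=F_{12}$. Then $v_1\ge F_{12}-F_2\ge f_1$, and likewise $v_2\ge f_2$, so the new point lies in $\Hex(f,F)$. In the same way, a point that satisfies the three lower bounds can be decreased to a point of $\Hex(f,F)$.

Now $\sP\le\sB$ and $\sH\le\sLB$. So every $z\in\Hex(\sH,\sP)$ lies below some $w\in\Hex(\sLB,\sB)$, and every such $w$ lies above some such $z$. Since $\sL\le\sH$, any such pair $z\le w$ gives a state on putting $y_\lambda=z_{c(\lambda)}$ for all $\lambda$. Taking $w$ or $z$ to attain the relevant bound yields (C2)--(C4), and Theorem \ref{main} applies.
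\end{proof}

If we leave aside the Hausdorff and packing dimensions, there is a geometric description for any number of factors.

\begin{theorem}\label{convex}
Four functions $\sL,\sLB,\sB,\sA$ on $\D$ are attained by compact subsets of $\R^d$ if and only if there are non-empty compact convex sets $M\subset K'\subset[0,d]^n$ such that
\begin{align*}
\sL(k)&=\min_{v\in K'}k\cdot v,&\sA(k)&=\max_{v\in K'}k\cdot v,\\
\sLB(k)&=\min_{v\in M}k\cdot v,&\sB(k)&=\max_{v\in M}k\cdot v.
\end{align*}
For $d=1$ the sets may be taken to be generalised Cantor sets.
\end{theorem}

\begin{proof}
For necessity take $K'=K$ and $M=\{v:\sLB(k)\le k\cdot v\le\sB(k)\text{ for all }k\in\D\}$, and use (C1), (C2) and \eqref{order}. For sufficiency put $\sH=\sLB$ and $\sP=\sB$. Then $K'\subset K$, which gives (C1). Each $v\in M$ gives a state with $z=w=v$ and $y_\lambda=v_{c(\lambda)}$, and these states give (C2)--(C4).
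\end{proof}

The dimensions obtained in \cite{ORS} correspond to the case in which $K'$ is the segment from $(\alpha,0)$ to $(0,\alpha)$ and $M$ is the subsegment from $\alpha(\beta,1-\beta)$ to $\alpha(1-\gamma,\gamma)$.

Theorem \ref{two} does not extend to three sets.

\begin{example}
All non-empty compact sets $X_1,X_2,X_3\subset\R^d$ satisfy
\begin{equation}\label{three}
\dim_{\rm H}(X_1\times X_2)+2\dim_{\rm P}X_3\le\dim_{\rm P}(X_1\times X_3)+\dim_{\rm P}(X_2\times X_3).
\end{equation}
Indeed, take a team $\{\lambda_3\}$ of type $e_3$, a team $\{\lambda_1,\lambda_2\}$ of type $e_1+e_2$, and a state with $y_{\lambda_3}=\sP(e_3)$. Then apply {\rm(S3)} to the sets $\{\lambda_1,\lambda_2\}$, $\{\lambda_1,\lambda_3\}$ and $\{\lambda_2,\lambda_3\}$.

On the other hand, define data on $\{0,1\}^3\setminus\{0\}$ by $\sL=\sH=\sLB=k_1k_2$ and $\sP=\sB=\sA=1+k_1k_2$. These satisfy \eqref{order}, and they satisfy \eqref{chain} for every splitting of every product into two factors. They violate \eqref{three}, which would read $3\le2$.
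\end{example}

Nevertheless, a finite list of inequalities is always enough.

\begin{theorem}\label{finite}
If $\D$ is finite, then the consistent data form a polyhedral cone defined by finitely many homogeneous linear inequalities with integer coefficients. These inequalities can be computed from $\D$ and do not depend on $d$.
\end{theorem}

\begin{proof}
Let $m=\max_{k\in\D}|k|$, and let $I_0\subset I$ consist of $2m$ teams of each type and $m$ reserves of each colour. We claim that consistency is unchanged if $I$ is replaced by $I_0$. In one direction this follows by restricting states.

For the other, consider one requirement in (C2)--(C4). It involves at most $m$ teams, and by symmetry we may assume that all the labels involved lie in $I_0$. Take a state on $I_0$ that meets the requirement. Fix colour-preserving identifications between teams of the same type, and average the state over all permutations of the uninvolved teams of each type. The constraints are linear and invariant, so the average is a state that meets the requirement. At least $m$ teams of each type now carry identical values. Give these values to all further teams of that type, and give the value $z_i$ to all further reserves of colour $i$. An admissible subset of $I$ has at most $m$ elements, so it has the same type and the same sum as some subset of $I_0$. We have thus obtained a state on $I$, which proves the claim.

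Consistency is therefore the solvability of a finite homogeneous linear system with integer coefficients, whose variables are the data and finitely many auxiliary unknowns. Fourier--Motzkin elimination of the auxiliary unknowns gives the required inequalities.
\end{proof}

In conclusion, the conditions (C1)--(C4) account for every relation between the six dimensions of products of compact sets, and the ambient space enters only through the bounds $\dim_{\rm A}X_i\le d$. For two sets and their product the classical formulae are complete. For larger finite families of products Theorem \ref{finite} produces a complete list of inequalities, although we have not attempted to identify a minimal one.

\appendix
\section{Hausdorff and packing dimensions of self-products}

The lower, box-counting and Assouad dimensions of $X^m$ are $m$ times those of $X$. An example in \cite{WWW} shows that this can fail for the Hausdorff dimension. Theorem \ref{main} gives the exact behaviour of both the Hausdorff and the packing dimension, and it is no harder to treat a general $\D$.

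\begin{theorem}\label{single}
Let $\sH,\sP\colon\D\to[0,\infty)$ vanish at $0$.
\begin{itemize}
\item[\rm(a)] There are non-empty compact sets $X_i\subset\R^d$ with $\dim_{\rm H}X^k=\sH(k)$ on $\D$ if and only if
\[
\sH(k)+\sH(l)\le\sH(k+l)\le\sH(k)+d|l|\qquad\text{whenever }k+l\in\D.
\]
\item[\rm(b)] There are non-empty compact sets $X_i\subset\R^d$ with $\dim_{\rm P}X^k=\sP(k)$ on $\D$ if and only if $\sP$ is non-decreasing and, for each $k\in\D$, some $v\in[0,d]^n$ satisfies $k\cdot v=\sP(k)$ and $l\cdot v\le\sP(l)$ for all $0\le l\le k$.
\end{itemize}
\end{theorem}

\begin{proof}
In both proofs of sufficiency we take $\sL=0$ and $\sLB(k)=\sB(k)=\sA(k)=d|k|$, so that (C1) holds. All the states we use have $z=0$ and $w=(d,\dots,d)$.

(a) Necessity follows from \eqref{chain}. For sufficiency put $\sP(k)=d|k|$. The state with $y_\lambda=d$ on all teams gives (C2) and (C3). Given an admissible $R$, alter this state on each non-empty intersection $T=R\cap S$ with a team, by putting $y_\lambda=\sH(T)/\#T\le d$ for $\lambda\in T$. Then
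\[
y(S)=\sH(T)+d\,\#(S\setminus T)\ge\sH(S),
\]
so we still have a state. By superadditivity $y(R)=\sum_T\sH(T)\le\sH(R)$, which is (C4).

(b) Monotonicity is clearly necessary. Take a state as in (C3) for a team $S$ of type $k$. Let $v_i$ be the mean of $y_\lambda$ over the members of $S$ of colour $i$, with $v_i=0$ if there are none. Then $k\cdot v=\sP(k)$, and averaging $y(R)\le\sP(l)$ over the subsets $R\subset S$ of type $l$ gives $l\cdot v\le\sP(l)$.

For sufficiency put $\sH=0$. The state with $y=0$ gives (C2) and (C4). For (C3), put $y_\lambda=v_{c(\lambda)}$ on the given team $S$ and $y_\lambda=0$ elsewhere. This is a state, because $y(R)\le\sP(R\cap S)\le\sP(R)$ for every admissible $R$.
\end{proof}

Taking $n=1$ and $\D=\N_0$ gives the following.

\begin{corollary}
As $X$ ranges over the non-empty compact subsets of $\R^d$,
\begin{itemize}
\item $(\dim_{\rm H}X^m)_{m\ge1}$ ranges over exactly the non-negative superadditive sequences $(h_m)$ with $h_1\le d$ and $h_{m+1}\le h_m+d$;
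\item $(\dim_{\rm P}X^m)_{m\ge1}$ ranges over exactly the non-negative non-decreasing sequences $(p_m)$ such that $p_1\le d$ and $p_m/m$ is non-increasing.
\end{itemize}
\end{corollary}

\end{document}
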